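# Minimum-Cost Covering Tours: Exact Solutions, and Approximation in Every Metric

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the *minimum cost covering tour* problem (MCCT): cover a set of clients by at most $k$ disks and join the disk centers by a tour, so that the length of the tour plus $C$ times the sum of the radii is smallest. Alt et al. introduced the problem in 2006. They gave a planar approximation scheme whose exponent depends on $C$, and left open whether the problem is NP-hard when $C$ is a constant.

We obtain (a) an exact polynomial-time algorithm for every fixed $C$, in every fixed dimension, when the centers come from a discrete set, and a fully polynomial-time approximation scheme when they are unrestricted; (b) a polynomial-time approximation scheme (PTAS) in every fixed dimension whose exponent does not depend on $C$; (c) for every fixed $C$, a PTAS in *arbitrary metric spaces*, where the traveling salesman problem itself has none unless P = NP; and (d) a proof that in arbitrary metrics the problem is NP-hard for every fixed $C>2$, and trivial for $C\le2$.

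## 1 Introduction

**The problem.** A vehicle must serve a set $Y$ of $n$ *clients* in a metric space $X$. It can drive to each of them, or it can stop at a *server* location $t$ and transmit to all clients in a disk $D_t=B(t,r(t))$. Here $B(t,r)$ is the closed ball of radius $r\ge0$ around $t$. A *covering tour* consists of a set $V$ of at most $k$ servers, called its *vertices*, a cyclic order on $V$, and radii such that the disks cover $Y$. Its cost is
$$
\mathrm{length}+C\sum_{t\in V}r(t),
$$
and OPT denotes the least possible cost. The problem is due to Alt et al. [1], whose motivating example is a robot with a laser scanner. It combines two classical problems: the traveling salesman problem (TSP) and clustering to minimize the sum of radii.

For the plane, Alt et al. proved NP-hardness when $C$ is part of the input and gave a PTAS for each fixed $C$. They pointed out that these two results do not meet. No hardness was known for fixed $C$, and no PTAS for $C$ in the input.

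**Location constraints.** Unless we call the servers *unrestricted*, they must be chosen from a given set of $m$ points, and $N=n+m$. We consider two scenarios:

(1) $X=\mathbb R^d$, with $d\ge2$ fixed, under a fixed $L_p$ metric; or

(2) $X$ is any finite metric space, given by its distance matrix.

We write $|xy|$ for the distance from $x$ to $y$. Running times count arithmetic operations on distances. All our algorithms are deterministic.

**Our results.** In Scenario (1) we close both gaps left in [1]. We solve MCCT exactly in time $N^{O(C)}$ (Theorem 4). For fixed $C$ the problem is therefore in P under the $L_1$ and $L_\infty$ metrics. Under $L_2$ the same holds up to the usual difficulty of comparing sums of square roots. For unrestricted servers we obtain a fully polynomial-time approximation scheme, or FPTAS (Theorem 5). A reduction indicates that the exponent $O(C)$ is nearly the right one (Theorem 6). When $C$ is part of the input, we give a PTAS with running time $N^{O(1/\varepsilon^{d-1})}$ (Theorem 9).

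Our main result is that, for fixed $C$, approximation needs no geometry. MCCT has a PTAS in every metric space (Theorem 13). Thus the option to transmit, at any fixed price, removes the APX-hardness of the metric TSP [15]. The result cannot be strengthened to an exact algorithm unless P = NP, or to a scheme with running time $f(\varepsilon)N^{O(1)}$ unless FPT = W[2] (Theorem 10).

The reason is that a crowded part of a tour can be replaced by one disk, so a good tour is one-dimensional at every scale. In a general metric, this structure belongs to the unknown solution and not to the input. We cut the solution recursively with spheres. The difficulty is that a small piece may be bounded by spheres from all earlier levels, which would give too many subproblems. Using the Hardy–Littlewood maximal inequality, we choose the spheres so that only a constant number of them come close to any piece.

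We do not solve the unrestricted problem exactly, and we treat only costs that are linear in the radii.

**Related work.** Gibson et al. [12] showed that minimizing the sum of radii alone takes polynomial time in fixed dimension. Section 3.1 follows their plan of cutting boxes where few disks cross. In general metrics that problem is NP-hard [11]. It has a PTAS in doubling metrics [4] and, by recent work of Grandoni, Gupta and Yadav [13] and of Feng et al. [9], in all metrics. Like the last two papers, we enlarge disks by a factor $1+\varepsilon$. Feng et al. also keep new cuts away from earlier ones, by a different rule. None of these algorithms involves a tour.

An and Kao [2] give a constant-factor approximation for a weighted metric variant in which a Steiner tree joins the centers. Fekete, Mitchell and Schmidt [8] combine travel cost with the number of scans of a fixed range.

Randomly shifted grids, and the charging of repairs to the crossings they remove, are due to Arora [3]. Locally sparse tours are central to the PTAS of Bartal, Gottlieb and Krauthgamer [5] for doubling metrics. Partitions whose boundaries are thin at all scales are familiar in harmonic analysis [7].

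## 2 A Dynamic Program for Both Scenarios

**Merging.** Let $W\subseteq V\cap B(v,R)$ with $v\in W$. To *merge* $W$ into $v$, we delete the other vertices of $W$, shortcut the tour, and give $v$ the radius $R+\max_{t\in W}r(t)$. The result is a covering tour that is no longer and has no more disks. The sum of the radii changes by
$$
R-\Big(\sum_{t\in W}r(t)-\max_{t\in W}r(t)\Big).\tag{1}
$$
Every vertex lies within half the tour length of any other. Hence for $C\le2$ we can merge all of $V$ at no cost, and the best single disk is optimal. From now on $C>2$ and $0<\varepsilon\le1$.

**Hierarchies.** Fix a covering tour, and give each vertex $t$ a *region* $A_t$ with $t\in A_t\subseteq D_t$, such that the regions cover $Y$. Except in Section 3.3 we take $A_t=D_t$. For $Q\subseteq X$ define
$$
Z(Q)=\Big((Y\cap Q)\setminus\bigcup_{t\in V\setminus Q}A_t\Big)\ \cup\ \Big(Y\cap\bigcup_{t\in V\cap Q,\ A_t\not\subseteq Q}A_t\Big).\tag{2}
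$$
These are the clients for which the vertices in $Q$ are responsible. A region *straddles* $Q$ if it meets $Q$ but is not contained in $Q$. Only such regions affect (2). An edge *leaves* $Q$ if exactly one of its endpoints lies in $Q$.

A *hierarchy* is a finite rooted tree of subsets of $X$, called *cells*. The root is $X$, each inner cell is the disjoint union of its children, and each leaf contains at most one vertex. At most $a$ children of a cell may contain vertices, where $a=2^d$ in Scenario (1) and $a=2$ in Scenario (2).

An *atom* is the set of clients in a ball centered at a server or, in Scenario (1), in an axis-parallel halfspace. There are $O(N^2)$ atoms. A hierarchy has *width* at most $w$ if every cell $Q$ that contains a vertex satisfies two conditions:

- at most $w$ edges leave $Q$;
- $Z(Q)$ is given by a Boolean formula with at most $w$ occurrences of atoms.

The algorithm never constructs a hierarchy. It only needs one to exist.

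**Lemma 1.** *Given $w\ge2$, we can compute in time $N^{O(w)}$ a covering tour whose cost is at most that of every covering tour with a hierarchy of width at most $w$.*

*Proof.* List the $N^{O(w)}$ sets of clients that have formulas with at most $aw$ atoms. A subproblem $(Z,j,P)$ consists of such a set $Z$, an integer $1\le j\le\min(k,m)$, and a nonempty list $P$ of at most $\min(aw,m)$ ordered pairs of servers. A solution consists of one sequence of servers for each pair in $P$, with that pair as its first and last term. There are $j$ terms in all, each with a radius, and their disks cover $Z$. Servers may repeat. The cost is the total length of the sequences plus $C$ times the sum of the radii.

For $j=1$ we require $P=((t,t))$ and use the smallest disk at $t$ that covers $Z$. For $j>1$ we try all pairs of subproblems $(Z_1,j_1,P_1)$ and $(Z_2,j_2,P_2)$ with $j_1+j_2=j$ and $Z\subseteq Z_1\cup Z_2$. For each pair we try all ways to concatenate their sequences into sequences with endpoints $P$, paying for the connecting edges, and we keep the cheapest result. Finally we take the best entry $(Y,j,((s,t)))$, including the cost of the closing edge $ts$. Shortcutting repeated servers, each of which keeps its largest radius, gives a covering tour. The total time is $N^{O(w)}$.

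Now fix a covering tour with a hierarchy of width at most $w$. We have $Z(X)=Y$. Since the regions cover $Y$, we also have $Z(Q)=\emptyset$ if $Q$ contains no vertex, and $Z(Q)\subseteq D_t$ if $t$ is its only vertex.

We claim that $Z(Q)$ is contained in the union of the sets $Z(Q')$ over the children $Q'$ of $Q$. A client in the second term of (2) belongs to the second term for some child. Let $y$ be in the first term, and let $Q'$ be the child containing $y$. If $y\notin Z(Q')$, then $y\in A_t$ for a vertex $t$ in another child $Q''$. Then $A_t\not\subseteq Q''$, so $y\in Z(Q'')$. This proves the claim.

Delete one edge of the tour to obtain a directed path. The vertices in a cell, or in a union of sibling cells, form at most $aw$ maximal subpaths. By combining the children of each cell one at a time, the dynamic program can assemble the whole path, at no more than its true cost. ∎

## 3 Scenario (1): Servers in a Space of Fixed Dimension

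Throughout this section we fix an optimal covering tour with as few disks as possible. Hidden constants depend only on $d$.

### 3.1 The case of fixed $C$: exact solutions

**Lemma 2.** *Let $B$ be a ball of radius $R>0$. Then (a) $\sum_{t\in V\cap B}\min(r(t),R)\le3R$, and (b) $B$ meets $O(1)$ disks of radius at least $R$.*

*Proof.* (a) Merge $V\cap B$ into one of its members, using the distance bound $2R$. By (1) and optimality, the radii other than the largest sum to at most $2R$.

(b) Distinct vertices satisfy $|tt'|>\max(r(t),r(t'))$. Otherwise, say with $r(t)\ge r(t')$, the disk $B(t,r(t)+r(t'))$ could replace both disks at no extra cost.

Put the center of $B$ at the origin and consider the disks of radius at least $R$ that meet $B$. Their centers are more than $R$ apart, so $O(1)$ of them have norm at most $3R$. Let $t,t'$ be two other centers, with $\|t\|\ge\|t'\|>3R$. Since $\|t\|\le r(t)+R$,
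$$
\Big\|\tfrac{\|t'\|}{\|t\|}\,t-t'\Big\|\ \ge\ |tt'|-\|t\|+\|t'\|\ >\ \|t'\|-R\ >\ \tfrac23\|t'\|.
$$
The unit vectors toward these centers are thus more than $2/3$ apart, so there are $O(1)$ of them. ∎

**Lemma 3.** *The part of the tour inside any ball of radius $R$ has length $O(CR)$.*

*Proof.* Let $\lambda(v,R)$ be the length of the polygonal tour inside $B(v,R)$, and let $q=\sup_{v,R}\lambda(v,R)/R$. This is finite because the tour has finitely many edges.

Fix $v$ and $R$. The distance to $v$ is 1-Lipschitz along the tour and convex on each edge. The number of crossings with the sphere of radius $R'$ therefore has average at most $\lambda(v,2R)/R\le2q$ over $R'\in[R,2R]$. Choose a generic $R'$ with $j\le2q$ crossings.

If $B(v,R')$ contains vertices, merge them into one of them, $v_0$, at a cost of at most $4CR$. Discard the part of the tour inside $B(v,R')$. Any $i$ points in a ball of radius $2R$ have a closed tour of length $O(Ri^{1-1/d})$ [10]. Add such a tour through the $j$ crossing points, and through $v_0$ if it exists. Duplicate every second stretch of it between consecutive crossing points. Together with the outer arcs, this gives a connected Eulerian graph through all remaining vertices, which we shortcut to a tour.

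By optimality, $\lambda(v,R)\le4CR+O(R(2q+1)^{1-1/d})$. Hence $q\le4C+O((2q+1)^{1-1/d})$, and so $q=O(C)$. ∎

**Theorem 4.** *In $\mathbb R^d$, a minimum-cost covering tour can be computed in time $N^{O(C)}$.*

*Proof.* By Lemma 1, it suffices to find a hierarchy of width $O(C)$. Start with a box whose interior contains the tour and its disks, and make it and its complement the children of the root. All boxes are axis-parallel and half-open.

Let $Q$ be a box with at least two vertices and longest side $\ell$. Cut it by a hyperplane $H$ perpendicular to that side, at a uniformly random position in the middle third. The box lies in a ball of radius $O(\ell)$. By Lemma 3, the section of the closed box by $H$ meets $O(C)$ edges in expectation.

By Lemma 2(b), the closed box meets $O(1)$ disks of radius more than $\ell$. By Lemma 2(a), the other disks that meet it have total radius $O(\ell)$. A disk of radius $r$ meets $H$ with probability at most $6r/\ell$, so the section meets $O(1)$ disks in expectation. By Markov's inequality, some section meets $O(C)$ edges and $O(1)$ disks. We cut there and recurse. The boxes shrink geometrically, so the process ends.

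Each of the $2d$ facets of a box lies in the section of an ancestor or on the boundary of the initial box. Thus $O(C)$ edges leave each box and $O(1)$ disks straddle it. Formula (2) then uses $2d$ halfspaces and $O(1)$ balls. ∎

For rational input under $L_2$, the atoms can be computed exactly from squared distances. Rounding the distances used as costs then gives additive error $2^{-b}$ with $N^{O(C)}$ times a polynomial in $b$ and the input length bit operations.

**Theorem 5.** *With unrestricted servers in $\mathbb R^d$, a $(1+\varepsilon)$-approximation can be computed in time $(Cn/\varepsilon)^{O(C)}$. In particular, there is an FPTAS for each fixed $C$.*

*Proof.* Let $\Delta>0$ be the diameter of $Y$. A single disk shows that $\mathrm{OPT}\le C\Delta$, and the triangle inequality shows that $\Delta\le2\,\mathrm{OPT}$. We may assume that an optimal solution has at most $n$ disks, each containing a client. Its centers then lie within $2\Delta$ of any fixed client.

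Let $\eta=\varepsilon\Delta/(2n(C+2))$. A grid of $O((Cn/\varepsilon)^d)$ points comes within $\eta$ of every possible center. Moving the centers to the grid and enlarging the radii by $\eta$ costs at most $n(C+2)\eta\le\varepsilon\,\mathrm{OPT}$. Apply Theorem 4 to the grid. ∎

### 3.2 A hardness result

The reduction of [1] uses $C>2n$. A much smaller value suffices, and this limits any improvement of the exponent in Theorem 4.

**Theorem 6.** *Let $Y$ be a set of $n\ge3$ points of $\mathbb Z^2$, serving as both clients and servers. Let $k=n$ and $C=4\lceil\sqrt n\,\rceil$. Then $\mathrm{OPT}\le n$ if and only if the grid graph on $Y$ has a Hamilton cycle.*

*Proof.* A Hamilton cycle with zero radii costs $n$. Conversely, a disk of radius $r\ge1$ covers at most $\min(n,9r^2)\le3r\sqrt n<Cr$ clients, and a smaller disk covers only its center. A tour with $|V|\ge2$ has length at least $|V|$. So any solution that uses a radius of at least 1 costs more than $n$. In every other solution $V=Y$, and cost at most $n$ forces all edges to have unit length. ∎

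De Berg et al. [6] reduce 3SAT formulas of size $s$ to Hamiltonicity of grid graphs with $O(s^2)$ vertices. A running time of $N^{O(C^{1-\delta})}$ for some $\delta>0$ would therefore decide 3SAT in time $2^{O(s^{1-\delta}\log s)}$.

### 3.3 The case of arbitrary $C$: a PTAS

We modify the optimal solution so that it has a hierarchy whose width does not depend on $C$.

The *level-$i$ grid* has half-open cubical cells of side $2^i$. Begin at a level $i_0$ so fine that no cell can contain two vertices, and shift this grid uniformly at random. To pass to the next level, keep every second hyperplane in each direction, choosing the parity at random. Stop at a level whose side exceeds the diameter of $V$. Almost surely no vertex lies on a grid hyperplane.

For a bounded convex set $A$, let $\mu_i(A)$ be $2^i$ times the number of level-$i$ hyperplanes that meet $A$. Then
$$
\mathbf E[\mu_{i_0}(A)]=O(\operatorname{diam}A),\qquad \mathbf E[\mu_{i+1}(A)\mid\text{level }i]=\mu_i(A).\tag{3}
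$$
We repair first the tour and then the disks, each time working from the finest level upward.

**Lemma 7.** *The vertices can be reordered so that $O(\varepsilon^{1-d})$ edges leave each grid cell. The expected increase in length is $O(\varepsilon)$ times the length of the tour.*

*Proof.* Orient the tour. At level $i$, suppose that two directed edges $uv$ and $u'v'$ start in a cell $Q$ and exit through the same facet, at points at most $\varepsilon2^i$ apart. Replace them by $uu'$ and $vv'$, and reorient. The result is again a single tour, and it is longer by at most $2\varepsilon2^i$.

The new edge $uu'$ meets no level-$i$ hyperplane. A hyperplane that separates $v$ from $v'$ met one of the old edges. The hyperplane of the facet met both old edges and meets neither new one. Hence the potential $\sum_e\mu_i(e)$ drops by at least $2\cdot2^i$.

When no such exchange remains, a packing argument on the facets shows that $O(\varepsilon^{1-d})$ edges leave each level-$i$ cell. An exchange cannot increase this number for any cell of level at most $i$, because both old edges joined different level-$i$ cells.

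Each exchange costs at most $\varepsilon$ times its drop in potential. By (3), the expected total drop is at most the expected initial potential, which is $O(\mathrm{length})$. ∎

**Lemma 8.** *We can delete vertices and change radii and regions so that, for each grid cell $Q$, the set $Z(Q)$ has a formula with $O(1/\varepsilon)$ atoms. The expected increase in cost is $O(\varepsilon)\cdot C\sum_tr(t)$.*

*Proof.* Initially $A_t=D_t$. At level $i$, call a region *small* if its $L_\infty$-diameter is at most $2^i$. Suppose that more than $K=5d+1/\varepsilon$ small regions straddle a level-$i$ cell $Q$. Let $Q^3$ and $Q^5$ be the concentric half-open cubes of sides $3\cdot2^i$ and $5\cdot2^i$.

Choose a vertex $t$ of one of these regions, and note that $t\in Q^3$. Delete every other vertex whose region is small and meets $Q^3$. All these regions, and that of $t$, lie in $Q^5$. Set $A_t=Q^5$, call it a *level-$i$ block*, and give $t$ a radius $O(2^i)$ so that $A_t\subseteq D_t$. Afterwards no small region meets $Q$, so each cell produces at most one block.

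This step costs $O(C2^i)$. A straddling region has $\mu_i\ge2^i$, and the block has $\mu_i=5d\,2^i$. So the potential $\sum_t\mu_i(A_t)$ drops by at least $2^i/\varepsilon$, and the cost bound follows from (3).

At the end, let $Q$ be a level-$i$ cell. The regions that straddle it are of four kinds.

- At most $K$ are small at level $i$, since later steps create no such regions.
- $O(1)$ are original disks that are not small, by Lemma 2(b).
- $O(1)$ are blocks of level $i-1$ or $i-2$. Blocks of lower levels are small.
- The rest are blocks of level at least $i$, and each of them contains $Q$.

If a block of the last kind has its vertex outside $Q$, the first term of (2) is empty. So we need to list only those whose vertices lie in $Q$. Suppose two of them have levels $i_1$ and $i_2\ge i_1+3$. When the second was created, the first was small and contained the vertex of the second, so it would have been deleted. These blocks therefore occupy at most three levels, with at most $5^d$ on each.

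A cell or block is an intersection of $2d$ halfspaces, which gives the bound. ∎

**Theorem 9.** *In $\mathbb R^d$, MCCT has a PTAS with running time $N^{O(1/\varepsilon^{d-1})}$, where $C$ and $k$ are part of the input. Under $L_2$ the same holds for unrestricted servers, with $n/\varepsilon$ in place of $N$.*

*Proof.* Apply Lemmas 7 and 8 with the same grids. Shortcutting a deleted vertex does not increase the number of edges that leave a cell. For some outcome of the random choices, the cost is $(1+O(\varepsilon))\mathrm{OPT}$.

The vertices lie in at most $2^d$ cells of the top level. Make these cells, and the rest of space, the children of the root. Together with their subcells they form a hierarchy of width $O(\varepsilon^{1-d})$. Apply Lemma 1 and rescale $\varepsilon$.

For unrestricted servers, use Theorem 5 if $C\le4/\varepsilon$. Otherwise assign each client to one optimal disk, and replace each disk by the smallest ball enclosing its clients. No radius grows, and the center $t$ moves by at most $2r(t)$. The tour grows by at most $4\sum_t r(t)\le\varepsilon\,\mathrm{OPT}$. Each such ball is determined by at most $d+1$ clients, so $O(n^{d+1})$ candidate servers suffice. ∎

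## 4 Scenario (2): Servers in an Arbitrary Metric Space

### 4.1 A hardness result

Our reduction uses anchor points at geometrically increasing distances, as do the hardness proofs for the sum of radii [9, 11].

**Theorem 10.** *For every fixed rational $C>2$, MCCT in general metrics is NP-hard. It has no approximation scheme with running time $f(\varepsilon)N^{O(1)}$ unless FPT = W[2].*

*Proof.* We reduce from Set Cover, which asks whether $\kappa$ members of a family $\mathcal F$ cover a set $E$. This problem is NP-hard, and W[2]-hard with parameter $\kappa$ [14].

Choose an integer $b\ge2$ with $(C+2)/(b-1)+1/b\le C-2$. Put $w_i=b^i$ and $W=w_1+\dots+w_\kappa$. Then
$$
2Cw_i\ge(C+2)(w_1+\dots+w_i)+1.\tag{4}
$$
Let $\omega$ be the least integer with $(C-2)\omega\ge(C+2)W+1$, and set $T=2\omega+(C+2)W$.

We use the shortest-path metric of the following graph. A hub $o$ is joined to a point $p$ by an edge of length $\omega$, and to each $e\in E$ by an edge of length 1. For each level $i\le\kappa$ there is an anchor $a_i$. For each level $i$ and each $F\in\mathcal F$ there is a point $s_{i,F}$, joined by edges of length $w_i$ to $o$, to $a_i$, and to the elements of $F$.

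The clients are $p$, the anchors and the elements of $E$. The servers are $p$, with weight $\omega$, and the points $s_{i,F}$, with weight $w_i$. We take $k=m$.

The distance between two servers is the sum of their weights. So a tour through at least two servers has length twice their total weight. The distance from $s_{i,F}$ to $e$ is $w_i$ if $e\in F$, and $w_i+1$ otherwise. The distance from $s_{j,F}$ to $a_i$ is $w_i$ if $j=i$, and $w_j+2w_i$ otherwise.

A cover $F_1,\dots,F_\kappa$ gives a solution of cost $T$: visit $p$ with radius 0 and each $s_{i,F_i}$ with radius $w_i$.

Suppose there is no cover. We show that every solution costs at least $T+1$. This is clear if some radius is at least $\omega$. Otherwise $p$ is a vertex, its disk covers no other client, and there are further vertices. Call level $i$ *served* if a vertex of level $i$ covers $a_i$, and choose one such vertex for each served level. It contributes at least $(C+2)w_i$ to the cost.

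If all levels are served, some element $e$ lies in none of the chosen sets. Covering $e$ needs another vertex, or a chosen radius that is larger by 1. Either adds at least 1 to the cost $T$.

Otherwise let $i$ be the highest level that is not served. The vertex covering $a_i$ has some level $j\ne i$ and radius at least $w_j+2w_i$. The total cost is then at least
$$
2\omega+(C+2)\sum_{l>i}w_l+2Cw_i,
$$
which is at least $T+1$ by (4).

Finally, $T$ depends only on $C$ and $\kappa$, and accuracy $\varepsilon=1/(2T)$ distinguishes the two cases. ∎

### 4.2 The case of fixed $C$: a PTAS

An optimal tour in a general metric can pass through one small ball many times, so Lemma 3 has no direct analogue. We first thin the tour, then choose spheres, and finally build a hierarchy from them. A solution with one vertex has a trivial hierarchy, so we may assume throughout that at least two vertices remain.

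#### 4.2.1 Thinning the tour

Represent an optimal tour by a circle $\Gamma$ whose circumference is the tour length, with the vertices placed on it in order. The distance between two vertices along $\Gamma$ is at least their distance in $X$. We will only delete vertices, and $\Gamma$ will stay fixed.

For a set $W$ of vertices, let $\Gamma_R(W)$ be the set of points of $\Gamma$ within circle distance $R$ of $W$. Write $|\Gamma_R(W)|$ for its length. Put $q=6C/\varepsilon$.

**Lemma 11.** *By merging, we can obtain a covering tour of cost at most $(1+\varepsilon)\mathrm{OPT}$ such that, for every remaining vertex $v$ and every $R>0$,*
$$
|\Gamma_R(V\cap B(v,R))|\le qR,\tag{5}
$$
$$
\sum_{t\in V\cap B(v,R)}\min(r(t),R)\le2R.\tag{6}
$$

*Proof.* Call a pair $(v,R)$ *heavy* if $v\in V$, $R$ is an integer power of two, and $|\Gamma_R(V\cap B(v,R))|>qR/2$. The ball of a heavy pair contains at least two vertices. While heavy pairs exist, choose one, $(v_i,R_i)$, with the largest $R_i$. Record $W_i=V\cap B(v_i,R_i)$, and merge $V\cap B(v_i,3R_i)$ into $v_i$.

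Deleting vertices creates no heavy pair, so the radii $R_i$ do not increase. Let $j<i$. After step $j$, the vertex $v_j$ is alone in $B(v_j,3R_j)$. Hence $v_i$ lies outside this ball, and so does all of $W_i$. The sets $W_i$ and $W_j$ are therefore more than $2R_j\ge R_i+R_j$ apart.

It follows that the sets $\Gamma_{R_i}(W_i)$ are pairwise disjoint, so $\sum_iR_i\le2\,\mathrm{OPT}/q$. The merges cost at most $3C\sum_iR_i\le\varepsilon\,\mathrm{OPT}$. Rounding $R$ up to a power of two now gives (5).

Next, as long as (1) is negative for some set $W=V\cap B(v,R)$, merge that set. This lowers the cost, deletes a vertex and preserves (5). When no such set remains, (6) holds. ∎

From now on $V$ and $r$ refer to the thinned solution. Each edge $e$ corresponds to an arc of $\Gamma$, whose length $\ell(e)$ is at least the length of $e$. These arcs have disjoint interiors. Property (5) has two consequences for each $v\in V$.

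**(Packing)** For $0<s\le R$, a subset of $V\cap B(v,R)$ with pairwise distances greater than $s$ has at most $qR/s$ elements. Indeed, the arcs of length $s$ centered at its elements are disjoint and lie in $\Gamma_R(V\cap B(v,R))$.

**(Edges)** The edges with an endpoint in $B(v,R)$ satisfy $\sum_e\min(\ell(e),R)\le qR$. Indeed, the first $\min(\ell(e),R)$ units of the arc, starting from that endpoint, lie in the same set.

#### 4.2.2 Choosing the spheres

A *sphere* $S$ has a center $c_S\in V$, a *scale* $R_S>0$, and a radius $\rho_S\in[R_S,(1+\varepsilon)R_S]$ that we will choose. Its *inside* is $B(c_S,\rho_S)$. We use two kinds of spheres.

- Each vertex $t$ with $r(t)>0$ has a *disk sphere* with center $t$ and scale $r(t)$.
- For each integer $i$, let $V_i$ be a maximal subset of $V$ with pairwise distances greater than $2^i$. Each point of $V_i$ is the center of a *cutting sphere* of scale $2^i$.

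We restrict $i$ to a finite range. The largest scale is at least the diameter of $V$. The smallest is less than a quarter of the least distance between two vertices.

We say that $S$ is *$s$-close* to $v$ if $\big||vc_S|-\rho_S\big|\le s$. If it is not, then $B(v,s)$ lies entirely on one side of $S$.

Put $M=144q/\varepsilon$. Let $h$ be the least positive integer for which
$$
L=1+30q(h+4)\qquad\text{satisfies}\qquad 2^h\ge16ML/\varepsilon,
$$
and let $\delta=2^{-h}$. Since $1/\varepsilon\le q$, we have $h=O(\log q)$ and $L=O(q\log q)$.

**Lemma 12.** *The radii can be chosen so that the following hold.*

*(a) For every $v\in V$ and $s>0$, at most $L$ spheres of scale at least $s/16$ are $s$-close to $v$.*

*(b) For every sphere $S$, at most $M$ edges with $\ell(e)\le R_S$ have endpoints on different sides of $S$. Moreover, $S$ is $2r(t)$-close to at most $M$ vertices $t$ with $r(t)\le R_S$.*

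*Proof.* We choose the radii in order of non-increasing scale. Besides (b), we require two properties of each sphere $S$.

*Thinness.* For every $0<s\le R_S$, any set of vertices to which $S$ is $s$-close, with pairwise distances greater than $s$, has at most $M$ elements.

*Avoidance.* There is no vertex to which both $S$ and an earlier sphere are $\delta R_S$-close.

We first show that avoidance implies (a) for the spheres chosen so far. Among the spheres of scale at least $s/\delta$, at most one is $s$-close to $v$. If there were two, the later one would violate avoidance.

The remaining scales, from $s/16$ to $s/\delta$, fall into $h+4$ ranges $[x,2x)$ with $x\ge s/16$. A sphere in such a range that is $s$-close to $v$ has its center in $B(v,20x)$. By (Packing) there are at most $20q$ such cutting spheres, and by (6) at most 40 such disk spheres. Since $20q+40\le30q$, the total over all scales is at most $L$.

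Now consider the next sphere $S$, with center $c$ and scale $R$. Its radius $\rho$ ranges over an interval of length $\varepsilon R$, and $\rho\le2R$. We bound the measure of the radii that each requirement excludes.

*Radii excluded by thinness.* Extend the map $t\mapsto|ct|$ from $V$ to a function $g$ on $\Gamma$ by linear interpolation along the arcs. This function is 1-Lipschitz. Let $G=\Gamma_{3R}(V\cap B(c,3R))$, and define a measure on the real line by $\nu(I)=|G\cap g^{-1}(I)|$. By (5), its total mass is at most $3qR$.

We use the Hardy–Littlewood maximal inequality [16, Theorem 7.4]. It states that, for a finite measure $\nu$ and any $\lambda>0$, the points that are centers of some interval $I$ with $\nu(I)>\lambda|I|$ form a set of measure at most $3\nu(\mathbb R)/\lambda$. Take $\lambda=M/4=36q/\varepsilon$ and exclude this set, whose measure is at most $\varepsilon R/4$.

Let $\rho$ be any other radius. Suppose $S$ is $s$-close to $j\ge2$ vertices with pairwise distances greater than $s$, where $s\le R$. These vertices lie in $B(c,3R)$. The arcs of length $s$ centered at them are disjoint subsets of $G$, and $g$ maps them into $(\rho-2s,\rho+2s)$. Hence $js\le4s\lambda$, that is, $j\le M$. Thus one choice of $\rho$ serves all values of $s$ at once.

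*Radii excluded by (b).* An edge with $\ell(e)\le R$ can cross $S$ only if it has an endpoint in $B(c,2R)$. It does so for a set of radii of measure at most $\ell(e)$. By (Edges), these measures sum to at most $2qR$.

A vertex $t$ with $r(t)\le R$ is counted in (b) only if it lies in $B(c,4R)$, and then for a set of radii of measure at most $4r(t)$. By (6), these measures sum to at most $32R$. By Markov's inequality, (b) excludes measure at most $(2q+32)R/M<\varepsilon R/4$.

*Radii excluded by avoidance.* A vertex to which $S$ is $\delta R$-close lies in $B(c,3R)$. An earlier sphere $S'$ that is $\delta R$-close to such a vertex is $4R$-close to $c$ and has scale at least $R$. By (a), at most $L$ earlier spheres qualify.

By the thinness of $S'$, the vertices to which $S'$ is $\delta R$-close are covered by at most $M$ balls $B(u,\delta R)$. It suffices to keep $\rho$ more than $2\delta R$ away from each value $|cu|$. This excludes measure at most $4\delta RML\le\varepsilon R/4$.

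In total we have excluded less than $\varepsilon R$, so a suitable radius remains. ∎

#### 4.2.3 The hierarchy

**Theorem 13.** *In any metric space, a covering tour of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed in time*
$$
N^{O(C^2\varepsilon^{-3}\log(C/\varepsilon))}.
$$
*In particular, MCCT has a PTAS in general metrics for every fixed $C$.*

*Proof.* Take the solution of Lemma 11, and enlarge each disk $D_t$ of positive radius to the inside of its disk sphere. The cost is now at most $(1+\varepsilon)^2\mathrm{OPT}$. We keep $r(t)$ for the radius before enlargement, so that $D_t\subseteq B(t,2r(t))$.

Let $S_1,S_2,\dots$ be the cutting spheres, in the order in which their radii were chosen. Start with the cell $X$. At step $j$, split every current cell that contains a vertex into its parts inside and outside $S_j$. Each sphere of the smallest scale contains exactly one vertex, and each vertex lies in such a sphere. So the final cells contain at most one vertex each.

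Let $Q$ be a cell produced at step $j$ that contains a vertex $v$, and let $R$ be the scale of $S_j$. We claim that $Q\subseteq B(v,8R)$. If $j=1$, then $Q$ is the inside of $S_1$, which has radius at most $2R$. If $j>1$, all cutting spheres of scale $2R$ have already been used. One of them contains $v$, hence all of $Q$, and its radius is at most $4R$. This proves the claim.

Let $\mathcal S$ consist of those spheres among $S_1,\dots,S_j$ that are $16R$-close to $v$. By Lemma 12(a), $|\mathcal S|\le L$. None of the other spheres among $S_1,\dots,S_j$ splits $B(v,16R)$. Therefore
$$
Q=\{x\in B(v,16R): x\text{ is on the same side as }v\text{ of every sphere in }\mathcal S\}.\tag{7}
$$
This describes $Q$ by at most $L+1$ balls, however deep it lies in the hierarchy.

*Edges leaving $Q$.* By (Edges), at most $8q$ of them have $\ell(e)>R$. Any other has both endpoints in $B(v,9R)$, so by (7) it crosses a sphere of $\mathcal S$. That sphere has scale at least $R$. By Lemma 12(b), there are at most $LM$ such edges.

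*Disks straddling $Q$.* There are three cases.

- Suppose $r(t)\le R$. Then $D_t\subseteq B(v,12R)$. By (7), $D_t$ has points on both sides of some sphere of $\mathcal S$, and that sphere is $2r(t)$-close to $t$. By Lemma 12(b), there are at most $LM$ such disks.
- Suppose $r(t)>R$ and $t\in Q$. By (6), there are at most 16 such disks.
- Suppose $r(t)>R$ and $t\notin Q$. If one such disk contains $B(v,16R)$, the first term of (2) is empty, and no disk of this case needs to be listed. Otherwise each of them meets $B(v,16R)$ without containing it, so its sphere is $16R$-close to $v$. By Lemma 12(a), there are at most $L$ such disks.

By (2) and (7), the set $Z(Q)$ has a formula with $O(LM)$ balls, all centered at servers. The hierarchy thus has width
$$
O(LM)=O(C^2\varepsilon^{-3}\log(C/\varepsilon)).
$$
Apply Lemma 1, with $\varepsilon/3$ in place of $\varepsilon$. ∎

## References

[1] H. Alt, E. M. Arkin, H. Brönnimann, J. Erickson, S. P. Fekete, C. Knauer, J. Lenchner, J. S. B. Mitchell, and K. Whittlesey. Minimum-cost coverage of point sets by disks. In *Proc. SoCG*, 2006. arXiv:cs/0604008.

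[2] H.-C. An and M.-J. Kao. On the connected minimum sum of radii problem. In *Proc. ISAAC*, 2024.

[3] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM*, 45, 1998.

[4] S. Banerjee, Y. Bartal, L.-A. Gottlieb, and A. Hovav. Novel properties of hierarchical probabilistic partitions and their algorithmic applications. In *Proc. FOCS*, 2024.

[5] Y. Bartal, L.-A. Gottlieb, and R. Krauthgamer. The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme. *SIAM J. Comput.*, 45, 2016.

[6] M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx, and T. C. van der Zanden. A framework for ETH-tight algorithms and lower bounds in geometric intersection graphs. arXiv:1803.10633.

[7] M. Christ. A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. *Colloq. Math.*, 60/61, 1990.

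[8] S. P. Fekete, J. S. B. Mitchell, and C. Schmidt. Minimum covering with travel cost. arXiv:1101.2360.

[9] H. Feng, X. Jin, C. Fan, Z. Li, J. Huang, and Q. Feng. Minimum sum of radii with outliers: a deterministic PTAS in $n^{O(\log(1/\varepsilon))}$ time. arXiv:2612.42237.

[10] L. Few. The shortest path and the shortest road through $n$ points. *Mathematika*, 2, 1955.

[11] M. Gibson, G. Kanade, E. Krohn, I. A. Pirwani, and K. Varadarajan. On metric clustering to minimize the sum of radii. *Algorithmica*, 57, 2010.

[12] M. Gibson, G. Kanade, E. Krohn, I. A. Pirwani, and K. Varadarajan. On clustering to minimize the sum of radii. *SIAM J. Comput.*, 41, 2012.

[13] F. Grandoni, A. Gupta, and J. Yadav. A PTAS for the minimum sum of radii problem. arXiv:2612.20647.

[14] R. G. Downey and M. R. Fellows. *Parameterized Complexity*. Springer, 1999.

[15] C. H. Papadimitriou and M. Yannakakis. The traveling salesman problem with distances one and two. *Math. Oper. Res.*, 18, 1993.

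[16] W. Rudin. *Real and Complex Analysis*. McGraw-Hill, 3rd edition, 1987.
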